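\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oi}{\mathcal{O}_\infty}

\title{The Rohlin property of diagonal flows on Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study flows on a unital Kirchberg algebra which fix pointwise
a Cartan subalgebra with finite dimensional spectrum.
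We show that such a flow has the Rohlin property if and only if
its crossed product is purely infinite and simple.
It is even enough that the crossed product be simple and
that there be no KMS state.
This solves a problem going back to Kishimoto for this class of flows;
the problem for arbitrary flows remains open.
As an application, we characterize the Rohlin flows
on unital Kirchberg algebras satisfying the UCT.
\end{abstract}

\section{Introduction}

The Rohlin property for flows on $C^*$-algebras was introduced
by A. Kishimoto \cite{K96}.
It asks for central sequences of unitaries which are approximate
eigenvectors of any prescribed frequency.
On a Kirchberg algebra, that is, a separable, nuclear, simple and
purely infinite $C^*$-algebra, it determines the flow completely:
G. Szab\'o \cite{Sz1} proved that there is exactly one Rohlin flow
up to cocycle conjugacy.
What remains is to recognize the property.
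Kishimoto showed that the crossed product of a unital Kirchberg algebra
by a Rohlin flow is purely infinite and simple.
The converse, for flows $\alpha$ such that $\alpha_t$ is outer
for every $t\neq0$, is a problem which goes back to his work.

Let us recall what is known.
Kishimoto \cite{K02,K05} treated quasi-free flows
on the Cuntz algebras $\mathcal{O}_n$, and
O. Bratteli, Kishimoto and D. W. Robinson \cite{BKR} treated
quasi-free flows on $\Oi$.
For general flows, \cite[Theorem 2.1]{BKR} gives the converse
under an additional assumption,
either that the dual flow has the Rohlin property or that
each $\alpha_t$ is $\alpha$-invariantly approximately inner.
The corresponding recognition problem has been solved
for discrete amenable groups (see \cite{GS}),
for compact groups by M. Izumi \cite{I}, and
for flows on the hyperfinite II$_1$-factor
by C. Houdayer and A. Marrakchi \cite{HM}.
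One difficulty with flows on $C^*$-algebras is
the lack of invariant central sequences.
For discrete groups these come from equivariant $\mathcal{Z}$-stability,
which was obtained by H. Matui and Y. Sato \cite{MS}
for a class of strongly outer actions and
is now known in great generality \cite{Sz2,OAI,Ga}.
These theorems do not apply to $\R$.

In this paper we solve the problem for diagonal flows.
By this we mean flows which fix pointwise
a Cartan subalgebra whose spectrum has finite covering dimension.
They are given by continuous real cocycles on twisted \'etale groupoids.
Examples are the quasi-free flows on Cuntz-Krieger algebras,
the flows defined by continuous potentials on subshifts of finite type,
and every flow which leaves globally invariant
a Cartan subalgebra with totally disconnected spectrum.
We prove that for a diagonal flow on a unital Kirchberg algebra
the following are equivalent:
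the flow has the Rohlin property;
the crossed product is purely infinite and simple;
the crossed product is simple and there is no KMS state
(Theorem \ref{main}).
No assumption on central sequences, on outerness or on almost periodicity
is made.
It follows that all such flows on a given algebra are cocycle conjugate
and absorb the trivial flow on $\mathcal{Z}$ (Corollary \ref{unique}).
We do not solve the problem for arbitrary flows.
Under the UCT, however, we show that it is equivalent to
finding an invariant Cartan subalgebra with totally disconnected spectrum
for a cocycle perturbation (Corollary \ref{characterization}).

The method comes from the proof of \cite[Theorem 4.7]{MS}.
There, property (SI) provides an element $r$ with range
in the base of a weak Rohlin tower.
The translates of $r$ have orthogonal ranges, and so
$\lvert L\rvert^{-1/2}\sum_{g\in L}\alpha_g(r)$ is almost invariant
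while it retains the value of $r^*r$.
This cannot be done for a flow,
since $r$ and $\alpha_t(r)$ are not orthogonal for small $t$.
We therefore exchange the two roles.
We obtain the behaviour under the flow from comparison,
and we apply the averaging to the groupoid in order to gain centrality
(Proposition \ref{central}).
For this we need a comparison theorem in which
the cocycle is confined to a prescribed small interval
(Theorem \ref{comparison}).

Comparison without a cocycle has recently been established
by E. Glasner and C. Liu \cite{GL} for amenable groups, and
by G. Elek and \'A. Tim\'ar \cite{ET} and
C. Liu, X. Ma and J. Wu \cite{LMW} for amenable ample groupoids.
These results cannot be applied as they stand,
because the arrows on which the cocycle is small do not form a groupoid.
Two observations overcome this.
First, the implication $3a\leq2b\Rightarrow a\leq b$ of \cite{GL}
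can be proved by discarding arrows, without composing them
(Lemma \ref{threetwo}).
Second, in the long compositions which are still needed,
the cocycle can be steered back at each step (Lemma \ref{steering}).

\section{Preliminaries}

A flow on a unital $C^*$-algebra $A$ is
a point-norm continuous action $\alpha:\R\curvearrowright A$.
A bounded sequence $(x_n)_n$ in $A$ is central
if $\lVert x_na-ax_n\rVert\to0$ for every $a\in A$, and
$A_\infty$ is the algebra of central sequences modulo null sequences.
By a KMS state we mean a $\beta$-KMS state for some $\beta\in\R$,
where $\beta=0$ corresponds to invariant tracial states.

\begin{df}[\cite{K96}]
A flow $\alpha$ on a unital separable $C^*$-algebra has the Rohlin property
if for every $p\in\R$ there is a central sequence of unitaries $(u_n)_n$
such that $\lVert\alpha_t(u_n)-e^{ipt}u_n\rVert\to0$
uniformly on compact subsets of $\R$.
\end{df}

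This property is invariant under cocycle conjugacy.
We use the following results.

\begin{thm}\label{known}
Let $\alpha$ be a flow on a unital Kirchberg algebra $A$.
\begin{enumerate}
\item {\rm(\cite{K96})} If $\alpha$ has the Rohlin property, then
$A\rtimes_\alpha\R$ is purely infinite and simple.
\item {\rm(\cite{KK})} If $\alpha$ has a KMS state, then
$A\rtimes_\alpha\R$ has a non-zero densely defined
lower semicontinuous trace.
\item {\rm(\cite{BKR})} There are real numbers $p_1,p_2,\dots$ such that
the flow $\rho$ on $\Oi=C^*(t_1,t_2,\dots)$ given by
$\rho_t(t_l)=e^{ip_lt}t_l$ has the Rohlin property.
\item {\rm(\cite{Sz1})} Any two Rohlin flows on $A$ are cocycle conjugate.
\end{enumerate}
\end{thm}

Unless otherwise stated, a groupoid $\G$ is second countable,
locally compact, Hausdorff and \'etale, and its unit space $X$ is compact.
The source and range maps are $s$ and $r$.
An open bisection $U$ defines a homeomorphism $\theta_U:s(U)\to r(U)$.
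We say that $\G$ is amenable if for every compact $K\subset\G$ and $\ep>0$
there is $m\in C_c(\G)_+$ such that
\begin{equation}\label{reiter}
\sum_{r(g)=x}m(g)=1\quad(x\in X),\qquad
\sum_{r(g)=s(\gamma)}\lvert m(\gamma g)-m(g)\rvert<\ep\quad(\gamma\in K).
\end{equation}
Amenability passes to the transformation groupoids of actions of $\G$,
to products with finite equivalence relations, and
to locally closed subgroupoids \cite[Proposition 5.1.1]{ADR}.
A cocycle is a continuous homomorphism $c:\G\to\R$.

\begin{df}
Let $c$ be a cocycle on $\G$.
\begin{enumerate}
\item We call $c$ minimal if $\{(r(\gamma),c(\gamma))\mid s(\gamma)=x\}$
is dense in $X\times\R$ for every $x\in X$.
\item A probability measure $\mu$ on $X$ is conformal for $c$
if there is $\beta\in\R$ such that
$\mu(r(U))=\int_Ue^{-\beta c(\gamma)}\,d\mu(s(\gamma))$
for every open bisection $U$.
\end{enumerate}
\end{df}

Let $D$ be a Cartan subalgebra of a unital Kirchberg algebra $A$.
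By \cite{R08}, $(A,D)$ is isomorphic to $(C^*_r(\G;L),C(X))$,
where $L$ is a Fell line bundle over a groupoid $\G$
in which the units with trivial isotropy are dense.
As $A$ is nuclear, $\G$ is amenable \cite{T}.
The space $X$ has no isolated points,
because such a point would give a minimal projection of $A$.
We regard elements of $A$ as sections of $L$.
Restriction to $X$ is a conditional expectation $E:A\to D$.

\begin{df}
A flow $\alpha$ on $A$ is diagonal if $A$ has a Cartan subalgebra $D$
such that $\alpha_t|D=\id$ for all $t\in\R$ and
the spectrum of $D$ has finite covering dimension.
\end{df}

If the spectrum of $D$ is totally disconnected, it suffices that
$\alpha_t(D)=D$, since a continuous path of projections in $D$ is constant.
The next lemma is standard (compare \cite[Section II.5]{R80}).

\begin{lem}\label{dictionary}
Let $\alpha$ be a flow on $A=C^*_r(\G;L)$ which fixes $D=C(X)$ pointwise.
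\begin{enumerate}
\item There is a cocycle $c$ such that
$\alpha_t(a)(\gamma)=e^{itc(\gamma)}a(\gamma)$.
\item If $A\rtimes_\alpha\R$ is simple, then $c$ is minimal.
\item If $\alpha$ has no KMS state, then $c$ has no conformal measure.
\end{enumerate}
\end{lem}
\begin{proof}
(1)
Let $n$ be a section with compact support in an open bisection.
Then $Dn=nD$, and $fn=ng$ implies $f^*n=ng^*$ for $f,g\in D$.
Hence $n^*\alpha_t(n)$ commutes with $D$ and so lies in $D$.
Since $\alpha_t$ also fixes $nn^*$ and $n^*n$,
we get $\alpha_t(n)(\gamma)=\chi_t(\gamma)n(\gamma)$
with $\lvert\chi_t(\gamma)\rvert=1$.
The scalar $\chi_t(\gamma)$ does not depend on $n$.
It is jointly continuous, and multiplicative in each of $t$ and $\gamma$.
Thus it has the form $e^{itc(\gamma)}$.

(2)
The regular representation of $A$ on the $\ell^2$-sections over $s^{-1}(x)$
is covariant with respect to multiplication by $e^{itc}$.
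Its integrated form is faithful by simplicity.
For non-zero $f\in D$ and $g\in L^1(\R)$, it sends the non-zero element
$t\mapsto g(t)f$ to multiplication by $f(r(\gamma))\hat g(c(\gamma))$,
where $\hat g(p)=\int g(t)e^{ipt}dt$.
The supports of $f$ and $\hat g$ can be placed in any non-empty open sets.

(3)
If $\mu$ is conformal with exponent $\beta$, then the invariant state
$\mu\circ E$ satisfies $\mu(E(ab))=\mu(E(b\alpha_{i\beta}(a)))$
for sections $a,b$ compactly supported in bisections.
So it is a $\beta$-KMS state.
\end{proof}

\section{A matching lemma}

In this section $X$ is totally disconnected and $c$ is a cocycle on $\G$.
Let $\tilde\G$ be the product of $\G$ with
the full equivalence relation on $\N$.
Its unit space is $X\times\N$, and $c$ extends to it
through the first coordinate.
For compact open sets $a,b\subset X\times\N$ and $I\subset\R$, we write
\[
a\leq_Ib
\]
if there is a compact open bisection $W\subset\tilde\G$ with
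$s(W)=a$, $r(W)\subset b$ and $c(W)\subset I$.
We write $na$ for a disjoint union of $n$ copies of $a$.
The relation $\leq_I$ is compatible with disjoint unions,
and $a\leq_Ib\leq_Jd$ implies $a\leq_{I+J}d$.

Our aim is Lemma \ref{threetwo}.
For $c=0$ and actions of amenable groups it is \cite[Theorem B]{GL},
and the use of bisections of finite order is due to Glasner and Liu.
We give a full proof, because we must keep track of the arrows used.

\begin{lem}\label{modular}
Let $\mathcal{H}$ be an amenable groupoid
with totally disconnected unit space $\Omega$.
Let $S,T$ be compact open bisections with $S^3=T^2=\Omega$,
and put $\sigma=\theta_S$, $\tau=\theta_T$.
Suppose that $\sigma$ has no fixed points and that $\Fix(\tau)$ is clopen.
Then there is a clopen set $M\subset\Omega$ such that
\[
M\cup\sigma M\cup\sigma^2M=\Omega\quad\text{and}\quad
M\cap\tau M\subset\Fix(\tau).
\]
\end{lem}
\begin{proof}
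The group $\Lambda=\langle\sigma,\tau\mid\sigma^3=\tau^2=1\rangle$
acts on $\Omega$.
Write $[M]=M\cup\sigma M\cup\sigma^2M$.
For clopen $M$, the set
\[
\Delta(M)=(\Omega\setminus[M])\cup((M\cap\tau M)\setminus\Fix(\tau))
\]
is clopen.
Call a closed invariant set $Y$ solvable
if $\Delta(M)\cap Y=\emptyset$ for some clopen $M$.
This condition depends only on $M\cap Y$,
and every clopen subset of $Y$ extends to one of $\Omega$.
Assume that $\Omega$ is not solvable.
By compactness, the intersection of a chain of non-solvable sets
is non-solvable.
So there is a minimal non-solvable set $Y$.
From now on we work inside $Y$.

Call a non-empty clopen set $M\subset Y$ stable if
$\tau M\subset[M]$ and $M\cap\tau M\subset\Fix(\tau)$.
We first show that there is no stable set.
If $M$ is stable, put $M'=M\cup(\tau[M]\setminus[M])$.
Then $\tau M'\subset[M]$.
If $y$ and $\tau y$ both lie in $M'$, they therefore lie in
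$M'\cap[M]=M$.
Thus $M'$ is stable and $[M']\supset[M]\cup\tau[M]$.
Iterating, we get stable sets $M_n$ such that
$[M_n]$ increases to the open invariant set $\Lambda M$.
By minimality there is a clopen $N\subset Y$
with $\Delta(N)\cap Y\subset\Lambda M$,
and hence $\Delta(N)\cap Y\subset[M_n]$ for some $n$.
The set $M_n\cup(N\setminus[M_n])$ meets every $\sigma$-orbit of $Y$.
If it contains $y$ and $\tau y$, then either both are in $M_n$
or both are in $N\setminus[M_n]$, since $\tau M_n\subset[M_n]$.
In either case $\tau y=y$.
So $Y$ is solvable, a contradiction.

In particular $\tau$ has no fixed points in $Y$,
for otherwise $\Fix(\tau)\cap Y$ would be stable.
We next show that no $\lambda\in\Lambda\setminus\{1\}$
fixes a non-empty open subset of $Y$ pointwise.
Suppose that $\lambda$ does.
By the Baire category theorem it has a fixed point $y$ which lies on
the boundary of no set $\Fix(\lambda')\cap Y$, $\lambda'\in\Lambda$.
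Then every element which fixes a point of $\Lambda y$
fixes a neighbourhood of that point.
Consider the graph whose vertices are the $\sigma$-orbits in $\Lambda y$
and whose edges are the $\tau$-orbits.
As $\lambda$ has a fixed point,
it is not conjugate to $\sigma^{\pm1}$ or $\tau$.
So it is conjugate to a product of elements $\sigma^{\pm1}\tau$,
and this gives a closed path without backtracking.
Hence the graph contains a simple cycle, possibly of length one or two.
In other words, there are $y_0,\dots,y_n=y_0$ in $\Lambda y$ with
$y_i=\sigma^{e_i}\tau y_{i-1}$, $e_i=\pm1$, such that
the edges $\{y_i,\tau y_i\}$, $0\leq i<n$, are distinct.
Then $y_i\neq\tau y_j$ for all $i,j$.
Put $\lambda_0=1$ and $\lambda_i=\sigma^{e_i}\tau\lambda_{i-1}$.
Take a clopen neighbourhood $O$ of $y_0$ fixed pointwise by $\lambda_n$,
and put $M=\bigcup_{i<n}\lambda_iO$.
We have $\tau\lambda_iO=\sigma^{-e_{i+1}}\lambda_{i+1}O\subset[M]$,
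and $M\cap\tau M=\emptyset$ if $O$ is small.
So $M$ is stable, a contradiction.

The bisections $S,T$ give a homomorphism $\lambda\mapsto U_\lambda$
from $\Lambda$ to the group of compact open bisections
with source and range $\Omega$.
Let $\Phi(\lambda,y)$ be the arrow of $U_\lambda$ with source $y\in Y$.
If it is a unit, then $\lambda$ fixes a neighbourhood of $y$,
since the unit space is open, and so $\lambda=1$.
Thus $\Phi$ is an isomorphism from $\Lambda\ltimes Y$
onto an open subgroupoid of the closed subgroupoid $\mathcal{H}|Y$.
It follows that the action of $\Lambda$ on $Y$ is amenable.
Choose a continuous family $(\mu_y)_{y\in Y}$
of probability measures on $\Lambda$ such that
\[
\lVert\lambda\mu_y-\mu_{\lambda y}\rVert_1<1/10
\quad\text{for }\lambda=\sigma,\sigma^2,\tau.
\]
Let $P$ be the set of reduced words beginning with $\tau$,
and put $h(y)=\mu_y(P)$.
The sets $P,\sigma P,\sigma^2P$ are disjoint and
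$\tau P=\Lambda\setminus P$.
Therefore
\[
h(y)+h(\sigma y)+h(\sigma^2y)<\frac{12}{10},\qquad
h(y)+h(\tau y)>\frac{9}{10}.
\]
Take a clopen set $M$ with $\{h\leq2/5\}\subset M\subset\{h<9/20\}$.
Then $[M]=Y$ and $M\cap\tau M=\emptyset$.
This contradicts the choice of $Y$ and completes the proof.
\end{proof}

\begin{lem}\label{threetwo}
Suppose that $\G$ is amenable. For any $I\subset\R$,
if $3a\leq_I2b$, then $a\leq_Ib$.
\end{lem}
\begin{proof}
Let $W$ be a bisection from $\Omega=a\times\Z/3\Z$ into $b\times\{1,2\}$
with $c(W)\subset I$.
Let $q:\Omega\to b$ be $\theta_W$ followed by the projection to $b$.
Let $S$ be the bisection which permutes the three copies of $a$ cyclically,
and let $F$ be the one which exchanges the two copies of $b$.
The clopen set $s(W^{-1}FW)$ consists of the points which
share their $q$-fibre with another point.
Let $T$ be the union of $W^{-1}FW$ and
the set of units $\Omega\setminus s(W^{-1}FW)$.
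Lemma \ref{modular} applies to $\tilde\G|\Omega$, $S$ and $T$.
It gives a clopen set $M$ which contains a copy of each point of $a$
and on which $q$ is injective.
After shrinking $M$, it contains exactly one copy of each point.
The arrows of $W$ with source in $M$ show that $a\leq_Ib$.
\end{proof}

\section{Comparison along a cocycle}

In this section we prove Theorem \ref{comparison}.
We begin with the totally disconnected case.
In Lemmas \ref{stable} and \ref{steering} and Proposition \ref{zerodim}
we assume that
\begin{itemize}
\item $X$ is totally disconnected,
\item $c(s^{-1}(x))$ is dense in $\R$ for every $x\in X$,
\item $c$ has no conformal measure.
\end{itemize}

\begin{lem}\label{stable}
For every $N\in\N$ and every non-empty open interval $I$,
there is $k\in\N$ such that $NkX\leq_IkX$.
\end{lem}
\begin{proof}
We use a Tarski type argument on $X\times\R$ and then integrate over $\R$.
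For a compact open bisection $U$ and a function $f\in C_c(X\times\R)$
supported in $s(U)\times\R$, define $U\cdot f$, supported in $r(U)\times\R$, by
\[
(U\cdot f)(r(\gamma),t+c(\gamma))=f(s(\gamma),t),\qquad\gamma\in U.
\]
For $f,g\in C_c(X\times\R)_+$, write $f\preceq g$ if
$f$ is a finite sum $\sum f_i$ of functions in $C_c(X\times\R)_+$ with
$\sum U_i\cdot f_i\leq g$ for some $U_i$.
This relation is additive and homogeneous.
It is also transitive: given a decomposition $g=\sum g_j$,
split $U_i\cdot f_i$ into the continuous functions $(U_i\cdot f_i)g_j/g$.

Choose $g_0,g_1\in C_c(\R)_+$ of integral one
with $\supp g_1-\supp g_0\subset I$, and put $e=1\otimes g_1$.
By the density assumption and a partition of unity,
every $f\in C_c(X\times\R)_+$ satisfies $f\preceq\lambda e$
for some $\lambda>0$.
Let $\mathcal{K}$ be the cone of functions
$f_0+\sum_{i\geq1}(f_i-U_i\cdot f_i)$ with all $f_i\geq0$.
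Since inverses of bisections are allowed,
$\mathcal{K}$ contains $\pm(f-U\cdot f)$.
Moreover $\R e+\mathcal{K}=C_c(X\times\R,\R)$.

We claim that $-e\in\mathcal{K}$.
Otherwise the M. Riesz extension theorem gives a linear functional $\nu$
which is non-negative on $\mathcal{K}$ and satisfies $\nu(e)=1$.
This is a Radon measure which is invariant, that is,
$\nu(U\cdot f)=\nu(f)$.
As $f\preceq\lambda e$ gives $\nu(f)\leq\lambda\nu(e)$,
every non-zero invariant measure is non-zero on $e$, and
the set $\mathcal{M}$ of invariant measures with $\nu(e)=1$
is compact and convex in the vague topology.
Translation in the second variable followed by normalization
is a continuous action of $\R$ on $\mathcal{M}$.
By the Schauder-Tychonoff theorem each $2^{-n}\in\R$ has a fixed point.
The fixed point sets are compact and decreasing,
so the whole action has a fixed point $\nu$.
Translations multiply $\nu$ by scalars.
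Hence $\nu$ is a multiple of $\mu\otimes e^{\beta t}dt$
for a probability measure $\mu$ on $X$ and some $\beta\in\R$.
Invariance of $\nu$ says that $\mu$ is conformal, a contradiction.

Write $-e=f_0+\sum_{i\geq1}(f_i-U_i\cdot f_i)$ and $z=\sum_{i\geq1}f_i$.
Then $e+z\leq\sum U_i\cdot f_i\preceq z$.
By induction $ne\preceq z$ for every $n$.
Since $z\preceq\lambda e$ for some $\lambda$,
we get $e\preceq\delta e$ for every $\delta>0$.
In particular $1\otimes g_0\preceq(2N)^{-1}e$.
Let $f_1,\dots,f_q$ and $U_1,\dots,U_q$ now denote data
which implement this last relation,
and put $w_i(x)=\int f_i(x,t)\,dt$. Then
\[
\sum_iw_i=1,\qquad\sum_iw_i\circ\theta_{U_i}^{-1}\leq\frac{1}{2N},
\]
and $c(\gamma)\in I$ whenever $\gamma\in U_i$ and $w_i(s(\gamma))>0$.
Put $k=2q$ and choose continuous functions $n_i:X\to\Z_{\geq0}$ with
$2Nkw_i-2\leq n_i\leq2Nkw_i$.
Take $n_i(s(\gamma))$ copies of each $\gamma\in U_i$.
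At least $Nk$ of these arrows leave each point,
and at most $k$ arrive at each point.
Numbering them in a locally constant way gives $NkX\leq_IkX$.
\end{proof}

In the next lemma the point is that $k$ does not depend on $n$.

\begin{lem}\label{steering}
For every $\ep>0$ there is $k\in\N$ such that
$nX\leq_{(-\ep,\ep)}kX$ for all $n\in\N$.
\end{lem}
\begin{proof}
By Lemma \ref{stable} there is $k_0$ such that
$4k_0X\leq_{(0,\ep)}k_0X$ and $4k_0X\leq_{(-\ep,0)}k_0X$.
Put $a=2k_0X$.
Using the two halves of $a$, we obtain compact open bisections $P_+,P_-$
with source $2a$ and with disjoint ranges in $a$ such that
\[
c(P_+)\subset(0,\ep-\eta),\qquad c(P_-)\subset(-\ep+\eta,0)
\]
for some $\eta>0$.
We show $2^ma\leq_{(-\ep,\ep)}a$ by induction on $m$,
the case $m=0$ being trivial.
If it holds for $m$, there is a bisection $W$ from $2^{m+1}a$ into $2a$
with $c(W)\subset(-\ep,\ep)$.
Partition $W$ into compact open sets $W_-,W_+$ with
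$c<\eta$ on $W_-$ and $c>-\eta$ on $W_+$.
Then $P_+W_-\cup P_-W_+$ is a bisection from $2^{m+1}a$ into $a$,
and $\lvert c\rvert<\ep$ on it.
\end{proof}

\begin{prop}\label{zerodim}
Suppose in addition that $\G$ is amenable.
Let $b\subset X$ be a clopen set such that
$c(s^{-1}(x)\cap r^{-1}(b))$ is dense in $\R$ for every $x\in X$.
Then $X\leq_Ib$ for every non-empty open interval $I$.
\end{prop}
\begin{proof}
We may assume $I=(p-2\ep,p+2\ep)$.
By compactness, $X\leq_{(p-\ep,p+\ep)}lb$ for some $l\in\N$.
Take $k$ from Lemma \ref{steering} and $h\in\N$ with $2^h\geq kl$.
Then
\[
3^hX\leq_{(-\ep,\ep)}kX\leq_{(p-\ep,p+\ep)}2^hb,
\]
so $3^hX\leq_I2^hb$.
Now apply Lemma \ref{threetwo} $h$ times.
\end{proof}

We pass to finite dimensional spaces by induction on the dimension.
Arguments with small boundaries of this kind are common
in dynamical comparison; see \cite{GHK} for example.
We use two facts about a separable metrizable space $X$ \cite{E}.
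A subspace which is a countable union of relatively closed sets
of dimension at most $j$ has dimension at most $j$.
If $F\subset X$ has dimension at most $j$, then $X$ has a base of
open sets $O$ with $\dim(\partial O\cap F)\leq j-1$.

\begin{thm}\label{comparison}
Let $\G$ be an amenable groupoid whose unit space $X$
is finite dimensional and has no isolated points.
Let $c$ be a minimal cocycle with no conformal measure.
Let $V\subset X$ be a non-empty open set, $I$ a non-empty open interval and
$\mathcal{W}$ an open cover of $\G$.
Then there are finitely many open bisections $U_i$,
each contained in a member of $\mathcal{W}$, such that
\[
\bigcup_is(U_i)=X,\qquad c(U_i)\subset I,
\]
and the sets $r(U_i)$ are mutually disjoint subsets of $V$.
\end{thm}
\begin{proof}
We show by induction on $j$ that, for every closed set $Z\subset X$
of dimension at most $j$ and every $V$, there are such bisections
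whose sources cover $Z$.
For $j=-1$ there is nothing to prove.
Let $j\geq0$.
The invariant set $F=r(s^{-1}(Z))$ is a countable union of compact sets,
each homeomorphic to a subset of $Z$.
So $\dim F\leq j$.

The sets $B\subset X$ with $\dim(\partial B\cap F)\leq j-1$
form a Boolean algebra which contains a base of $X$.
If $B$ belongs to it and $\overline B\subset s(U)$
for an open bisection $U$, then so does $\theta_U(B)$,
because $\partial\theta_U(B)=\theta_U(\partial B)$.
Choose a countable subalgebra $\mathcal{B}$ with the same two properties.
This is possible since it suffices to consider $U$ in a countable base:
for general $U$ one cuts $B$ into finitely many pieces.

Let $X'$ be the Stone space of $\mathcal{B}$, and
let $\hat B\subset X'$ be the clopen set given by $B\in\mathcal{B}$.
Every ultrafilter $\xi\in X'$ converges to a point $\pi(\xi)\in X$,
and $\pi$ is continuous.
The groupoid $\G$ acts on $X'$ with anchor map $\pi$.
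Namely, if $s(\gamma)=\pi(\xi)$ and $U$ is an open bisection
containing $\gamma$, then $\gamma\xi$ is generated by the sets $\theta_U(B)$
with $B\in\xi$ and $\overline B\subset s(U)$.
The transformation groupoid $\G'$ is amenable.
A base for its topology is given by the compact open bisections
\[
[U,B]=\{(\gamma,\xi)\mid\gamma\in U,\ \xi\in\hat B,\ s(\gamma)=\pi(\xi)\},
\qquad\overline B\subset s(U).
\]
Let $c'(\gamma,\xi)=c(\gamma)$.
This cocycle has no conformal measure,
as $\pi$ would send it to one for $c$.

Choose disjoint non-empty open sets $V_0,V_1\subset V$
with $V_0\in\mathcal{B}$.
Since $\hat V_0\supset\pi^{-1}(V_0)$ and $c$ is minimal,
Proposition \ref{zerodim} applies to $\G'$, $c'$ and $b=\hat V_0$.
Thus $X'\leq_I\hat V_0$.
Write the resulting bisection as a finite disjoint union of sets $[U_i,B_i]$,
where $c(U_i)\subset I$ and $U_i$ lies in a member of $\mathcal{W}$.
Then the $B_i$ form a partition of $X$, and
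the $\theta_{U_i}(B_i)$ are disjoint subsets of $V_0$.
Restrict $U_i$ to the arrows with source in the interior of $B_i$.
The sources of these bisections cover $Z$
except for the closed set $Z\cap\bigcup_i\partial B_i$,
which has dimension at most $j-1$.
We apply the induction hypothesis to this set and $V_1$.
\end{proof}

\section{A Rohlin type theorem}

In this section we prove the main theorem.
Let $A=C^*_r(\G;L)$ be a unital Kirchberg algebra as in Section 2,
with $\dim X<\infty$.
Let $\alpha$ be the flow given by a cocycle $c$.
The first lemma is the usual approximation by positive definite functions,
written in a form which provides the weights for the averaging.

\begin{lem}\label{weights}
For any finite subset $F\subset A$ and $\ep>0$, there are finitely many
sections $n_i$, each compactly supported in an open bisection, such that
\[
\Bigl\lVert\sum_{i,j}n_iE(n_i^*an_j)n_j^*-a\Bigr\rVert<\ep
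\quad\text{for all }a\in F.
\]
\end{lem}
\begin{proof}
Let $m$ be as in \eqref{reiter} for a compact set $K$ and some $\delta>0$.
By a partition of unity subordinate to bisections over which $L$ is trivial,
choose $n_i$ with $\sum_i\lvert n_i(g)\rvert^2=m(g)^{1/2}$.
The map $\Theta(a)=\sum_{i,j}n_iE(n_i^*an_j)n_j^*$ is completely positive, and
\[
\Theta(a)(\gamma)
=\sum_{i,j}\sum_{r(g)=s(\gamma)}
\lvert n_i(\gamma g)\rvert^2\lvert n_j(g)\rvert^2a(\gamma)
=h(\gamma)a(\gamma),
\]
where $h(\gamma)=\sum_{r(g)=s(\gamma)}m(\gamma g)^{1/2}m(g)^{1/2}$.
We have $h=1$ on $X$, so $\Theta$ is unital and contractive.
Also $1-\delta\leq h\leq1$ on $K$.
Hence $\lVert\Theta(a)-a\rVert\leq\delta\lVert a\rVert$
if $a$ is supported in $K$ and in a bisection.
The compactly supported sections in bisections span a dense subspace,
so the lemma follows on taking $K$ large and $\delta$ small.
\end{proof}

The isometries in the next lemma take the place of
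the element provided by property (SI) in \cite{MS}.
We write $\delta_{lk}$ for the Kronecker delta.

\begin{lem}\label{base}
Suppose that $c$ is minimal and has no conformal measure.
For any compact subset $F\subset A$, $\ep>0$ and $p_1,\dots,p_N\in\R$,
there are isometries $w_1,\dots,w_N\in A$ such that
\[
\lVert w_l^*aw_k-\delta_{lk}E(a)\rVert<\ep\quad\text{and}\quad
\lVert\alpha_t(w_l)-e^{ip_lt}w_l\rVert\leq\ep\lvert t\rvert
\]
for all $a\in F$, $t\in\R$ and $l,k=1,\dots,N$.
\end{lem}
\begin{proof}
We may assume that $F$ is a finite set of sections
supported in a compact set $K$.
The set $K_0=K\setminus X$ is compact.
Choose a partition of unity $(\varphi_j)_j$ on $X$ such that
the oscillation of $E(a)$ on the non-empty open set $O_j=\{\varphi_j>0\}$
is less than $\ep/2$ for all $a\in F$.

Each point is joined to only finitely many points by arrows of $K_0$.
The points with trivial isotropy are dense, and no point is isolated.
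So we can choose successively distinct points $x_{jl}\in O_j$
such that no arrow of $K_0$ has both its source and its range among them.
By compactness, they have disjoint open neighbourhoods $V_{jl}\subset O_j$
such that no arrow of $K_0$ has both its source and its range
in $\bigcup V_{jl}$.

Apply Theorem \ref{comparison} to $V_{jl}$, to $(p_l-\ep,p_l+\ep)$ and
to a cover by open sets over which $L$ is trivial.
Let $U_i$ be the resulting bisections.
Choose sections $z_i$ compactly supported in $U_i$ with $\sum z_i^*z_i=1$.
As the ranges are disjoint, $v_{jl}=\sum z_i$ is an isometry.
Put
\[
w_l=\sum_jv_{jl}\varphi_j^{1/2}.
\]
This is again an isometry.
It is a sum of sections supported in bisections with disjoint ranges,
on which $\lvert c-p_l\rvert<\ep$.
Hence the element $y=\alpha_t(w_l)-e^{ip_lt}w_l$ satisfies
$y^*y\leq\ep^2t^2w_l^*w_l$, which is the second estimate.

Let $a\in F$.
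By the choice of the $V_{jl}$ we have
$v_{jl}^*av_{j'k}=v_{jl}^*E(a)v_{j'k}$, and this is zero
unless $(j,l)=(j',k)$.
In that case it is within $\ep/2$ of the scalar $E(a)(x_{j1})$.
So $w_l^*aw_k=0$ for $l\neq k$, and $w_l^*aw_l$ is within $\ep/2$ of
$\sum_jE(a)(x_{j1})\varphi_j$.
The latter is within $\ep/2$ of $E(a)$.
\end{proof}

\begin{prop}\label{central}
Suppose that $c$ is minimal and has no conformal measure,
and let $p_1,p_2,\dots$ be real numbers.
Then there are central sequences $(S_{l,n})_n$, $l\in\N$, in $A$ such that
\[
\lVert S_{l,n}^*S_{k,n}-\delta_{lk}\rVert\to0\quad\text{and}\quad
\max_{\lvert t\rvert\leq R}
\lVert\alpha_t(S_{l,n})-e^{ip_lt}S_{l,n}\rVert\to0
\]
as $n\to\infty$, for all $l,k\in\N$ and $R>0$.
\end{prop}
\begin{proof}
Fix a finite set $F\subset A$ containing $1$, and $\ep,R>0$ and $N\in\N$.
Take sections $n_i$ from Lemma \ref{weights}, and
put $C=(\sum_i\lVert n_i\rVert)^2$.
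By the Tietze extension theorem there are $c_i\in C(X,\R)$ with
$c_i(s(\gamma))=c(\gamma)$ on the support of $n_i$.
Put $f_{i,t}=\exp(\sqrt{-1}\,tc_i)\in D$,
so that $\alpha_t(n_i)=n_if_{i,t}$.
For $\eta>0$, apply Lemma \ref{base} with tolerance $\eta$
to the compact set consisting of
the elements $n_i^*an_j$ with $a\in F$ and
the unitaries $f_{i,t}$ with $\lvert t\rvert\leq R$.
With the resulting isometries $w_1,\dots,w_N$, define
\[
S_l=\sum_in_iw_ln_i^*.
\]
For $a\in F$ we have
$S_l^*aS_k=\sum_{i,j}n_iw_l^*(n_i^*an_j)w_kn_j^*$, and so
\begin{equation}\label{compress}
\lVert S_l^*aS_k-\delta_{lk}a\rVert\leq C\eta+\ep.
\end{equation}
For an isometry $w$ and a unitary $f$ one has
$\lVert fw-wf\rVert^2\leq2\lVert w^*fw-f\rVert$.
Thus $\lVert f_{i,t}w_lf_{i,t}^*-w_l\rVert\leq\sqrt{2\eta}$
for $\lvert t\rvert\leq R$.
From $\alpha_t(S_l)=\sum_in_if_{i,t}\alpha_t(w_l)f_{i,t}^*n_i^*$ we get
\[
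\lVert\alpha_t(S_l)-e^{ip_lt}S_l\rVert\leq C(R\eta+\sqrt{2\eta})
\quad\text{for }\lvert t\rvert\leq R.
\]
Since $\eta$ is chosen after $C$, both bounds can be made less than $2\ep$.

Let $F$, $R$ and $N$ increase and let $\ep$ tend to zero.
By \eqref{compress} with $a=1$, the resulting sequences are bounded and
define isometries $S_l$ with orthogonal ranges
in $\ell^\infty(\N,A)/c_0(\N,A)$.
Moreover $S_l^*aS_l=a$ for all $a\in A$.
The inequality for $w$ and $f$ above shows that
$S_l$ commutes with every unitary of $A$.
Hence the sequences are central.
\end{proof}

\begin{thm}\label{main}
Let $\alpha$ be a diagonal flow on a unital Kirchberg algebra $A$,
and let $c$ be the associated cocycle.
Then the following are equivalent.
\begin{enumerate}
\item $\alpha$ has the Rohlin property.
\item $A\rtimes_\alpha\R$ is purely infinite and simple.
\item $A\rtimes_\alpha\R$ is simple and $\alpha$ has no KMS state.
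\item $c$ is minimal and has no conformal measure.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) is Theorem \ref{known} (1).
A purely infinite simple algebra has no non-zero densely defined
lower semicontinuous trace, so (2)$\Rightarrow$(3) follows from
Theorem \ref{known} (2).
(3)$\Rightarrow$(4) is Lemma \ref{dictionary}.

Assume (4).
Apply Proposition \ref{central} to the numbers $p_l$
of Theorem \ref{known} (3).
We get a unital homomorphism $\psi:\Oi\to A_\infty$
which sends $t_l$ to the class of $(S_{l,n})_n$.
Let $p\in\R$ and $\ep,R>0$.
Since $\rho$ has the Rohlin property,
there is a $*$-polynomial $u$ in the generators $t_l$ which is
within $\ep$ of a unitary and satisfies
$\lVert\rho_t(u)-e^{ipt}u\rVert<\ep$ for $\lvert t\rvert\leq R$.
Substituting $S_{l,n}$ for $t_l$ gives a central sequence $(u_n)_n$
which represents $\psi(u)$.
Each monomial is an eigenvector of $\rho$, and
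its substitute is asymptotically an eigenvector of $\alpha$
with the same frequency, uniformly on $[-R,R]$.
Therefore
\[
\limsup_{n\to\infty}\max_{\lvert t\rvert\leq R}
\lVert\alpha_t(u_n)-e^{ipt}u_n\rVert\leq\ep.
\]
For large $n$, $u_n$ is within $2\ep$ of a unitary.
A diagonal argument over $\ep$, $R$ and finite subsets of $A$ yields (1).
\end{proof}

\section{Uniqueness and examples}

In this section we draw some consequences of Theorem \ref{main}.

\begin{cor}\label{unique}
On a unital Kirchberg algebra $A$, all diagonal flows which have
a simple crossed product and no KMS state are mutually cocycle conjugate.
Each such flow $\alpha$ is cocycle conjugate to
$\alpha\otimes\id$ on $A\otimes\mathcal{Z}$ and on $A\otimes\Oi$.
\end{cor}
\begin{proof}
These flows have the Rohlin property, and so do the flows $\alpha\otimes\id$.
Since $A\cong A\otimes\mathcal{Z}\cong A\otimes\Oi$,
Theorem \ref{known} (4) applies.
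\end{proof}

\begin{cor}\label{characterization}
Let $\alpha$ be a flow on a unital Kirchberg algebra $A$ satisfying the UCT.
Then $\alpha$ has the Rohlin property if and only if
$A\rtimes_\alpha\R$ is purely infinite and simple and
some cocycle perturbation of $\alpha$ leaves invariant
a Cartan subalgebra with totally disconnected spectrum.
\end{cor}
\begin{proof}
Sufficiency follows from Theorem \ref{main}, applied to the perturbed flow.
For the converse, $A$ has a Cartan subalgebra $D$
with totally disconnected spectrum \cite{Sp,LR}.
The flow $\id\otimes\rho$ on $A\otimes\Oi\cong A$ has the Rohlin property
and fixes the tensor product of $D$ and the standard diagonal of $\Oi$.
Now use Theorem \ref{known} (1) and (4).
\end{proof}

Finally we give examples which need not be almost periodic.
Let $(X,T)$ be an irreducible one-sided subshift of finite type
with $X$ infinite.
Its Cuntz-Krieger algebra is the $C^*$-algebra of the groupoid
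\[
\G=\{(x,m-n,y)\mid m,n\geq0,\ T^mx=T^ny\}.
\]
For $F\in C(X,\R)$ put $F_m=\sum_{j<m}F\circ T^j$.
The cocycle $c(x,m-n,y)=F_m(x)-F_n(y)$ defines a diagonal flow $\alpha^F$.
When $X$ is a full shift and $F$ depends only on the first letter,
this is a quasi-free flow on $\mathcal{O}_n$, as studied in \cite{K02,K05}.

\begin{cor}
Suppose that $F$ is H\"older continuous and that the set
$\{F_n(x)\mid n\geq1,\ T^nx=x\}$ contains numbers of both signs
and generates a dense subgroup of $\R$.
Then $\alpha^F$ has the Rohlin property.
\end{cor}
\begin{proof}
We check condition (4) of Theorem \ref{main}.
Suppose that $\mu$ is conformal with exponent $\beta$.
It has full support since $\G$ is minimal, and
$\beta\neq0$ since $C^*_r(\G)$ has no tracial state.
Choose $x=T^nx$ with $\beta F_n(x)<0$.
The inverse branch of $T^n$ which fixes $x$ maps
a small cylinder around $x$ into itself.
By conformality it strictly increases the measure of this cylinder,
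which is absurd.

To see that $c$ is minimal, fix $y\in X$, an admissible word $w$ and $\ep>0$.
Choose periodic words $u_1,\dots,u_l$ whose sums $q_1,\dots,q_l$
have both signs and generate an $\ep$-dense subgroup.
A closed subsemigroup of $\R$ which contains numbers of both signs is a group.
So $\{\sum k_iq_i\mid k_i\geq k\}$ is $2\ep$-dense for every $k$.
Choose words $v_0,\dots,v_l$ such that
\[
x=wv_0u_1^{k_1}v_1\cdots u_l^{k_l}v_ly
\]
belongs to $X$ for all $k_i\geq1$, and let $m$ be the length of
the part preceding $y$.
In the block $u_i^{k_i}$, the term of $F_m(x)$ at distance $d$
from the end of the block differs from its periodic value
by an amount which is exponentially small in $d$.
By dominated convergence, $F_m(x)-\sum k_iq_i$ has a limit
as $\min k_i\to\infty$.
Hence the values $c(x,m,y)=F_m(x)$, with $x$ in the cylinder of $w$,
are $3\ep$-dense in $\R$.
\end{proof}

\begin{rem}
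The Cartan subalgebra is used in an essential way
in Lemma \ref{threetwo}, which is a statement about partial homeomorphisms.
We do not know whether the implication (2)$\Rightarrow$(1)
of Theorem \ref{main} holds for every flow with $\alpha_t$ outer
for all $t\neq0$, even if the flow fixes
a Cartan subalgebra with infinite dimensional spectrum.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ADR}
C. Anantharaman-Delaroche and J. Renault,
\textit{Amenable groupoids},
Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem{BKR}
O. Bratteli, A. Kishimoto and D. W. Robinson,
\textit{Rohlin flows on the Cuntz algebra $\mathcal{O}_\infty$},
J. Funct. Anal. 248 (2007), 472--511.

\bibitem{ET}
G. Elek and \'A. Tim\'ar,
\textit{The almost finite--purely infinite dichotomy
for minimal amenable ample groupoids}, arXiv:2610.06713.

\bibitem{E}
R. Engelking, \textit{Dimension theory}, North-Holland, 1978.

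\bibitem{GS}
J. Gabe and G. Szab\'o,
\textit{The dynamical Kirchberg-Phillips theorem},
Acta Math. 232 (2024), 1--77.

\bibitem{Ga}
E. Gardella,
\textit{Equivariant $\mathcal{Z}$-stability for amenable actions},
arXiv:2611.00995.

\bibitem{GHK}
S. Geffen, S. Hua and J. Kranz,
\textit{Dynamical comparison for local homeomorphisms}, arXiv:2608.13000.

\bibitem{GL}
E. Glasner and C. Liu,
\textit{Comparison and almost finiteness for actions of amenable groups},
arXiv:2609.23702.

\bibitem{HM}
C. Houdayer and A. Marrakchi,
\textit{The classification of flows on II$_1$ factors
and Connes' bicentralizer problem}, arXiv:2609.11462.

\bibitem{I}
M. Izumi,
\textit{Minimal compact group actions on $C^*$-algebras
with simple fixed point algebras}, preprint, 2024.

\bibitem{K96}
A. Kishimoto,
\textit{A Rohlin property for one-parameter automorphism groups},
Comm. Math. Phys. 179 (1996), 599--622.

\bibitem{K02}
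A. Kishimoto,
\textit{Rohlin flows on the Cuntz algebra $\mathcal{O}_2$},
Internat. J. Math. 13 (2002), 1065--1094.

\bibitem{K05}
A. Kishimoto,
\textit{The one-cocycle property for shifts},
Ergodic Theory Dynam. Systems 25 (2005), 823--859.

\bibitem{KK}
A. Kishimoto and A. Kumjian,
\textit{Simple stably projectionless $C^*$-algebras
arising as crossed products},
Canad. J. Math. 48 (1996), 980--996.

\bibitem{LR}
X. Li and J. Renault,
\textit{Cartan subalgebras in $C^*$-algebras. Existence and uniqueness},
Trans. Amer. Math. Soc. 372 (2019), 1985--2010.

\bibitem{LMW}
C. Liu, X. Ma and J. Wu,
\textit{Groupoid strict comparison for ample groupoids:
fiberwise supramenability and topological amenability}, arXiv:2610.08511.

\bibitem{MS}
H. Matui and Y. Sato,
\textit{$\mathcal{Z}$-stability of crossed products
by strongly outer actions},
Comm. Math. Phys. 314 (2012), 193--228.

\bibitem{OAI}
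OpenAI,
\textit{Equivariant Jiang--Su stability for amenable actions
in the unital stably finite case},
preprint, 2026, github.com/openai/math.

\bibitem{R80}
J. Renault,
\textit{A groupoid approach to $C^*$-algebras},
Lecture Notes in Math. 793, Springer, 1980.

\bibitem{R08}
J. Renault,
\textit{Cartan subalgebras in $C^*$-algebras},
Irish Math. Soc. Bull. 61 (2008), 29--63.

\bibitem{Sp}
J. Spielberg,
\textit{Graph-based models for Kirchberg algebras},
J. Operator Theory 57 (2007), 347--374.

\bibitem{Sz1}
G. Szab\'o,
\textit{The classification of Rokhlin flows on $C^*$-algebras},
Comm. Math. Phys. 382 (2021), 1--48.

\bibitem{Sz2}
G. Szab\'o,
\textit{Equivariant property (SI) revisited},
Anal. PDE 14 (2021), 1199--1232.

\bibitem{T}
T. Takeishi,
\textit{On nuclearity of $C^*$-algebras of Fell bundles
over \'etale groupoids},
Publ. Res. Inst. Math. Sci. 50 (2014), 251--268.

\end{thebibliography}

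\end{document}
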